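\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\renewcommand{\P}{{\mathbf P}}
\newcommand{\E}{{\mathbf E}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\sI}{{\mathsf I}}
\newcommand{\sO}{{\mathsf O}}
\newcommand{\sX}{{\mathsf X}}
\newcommand{\sY}{{\mathsf Y}}
\newcommand{\sZ}{{\mathsf Z}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\title{The Query Complexity of Estimating\\ the Spectral Gap of a Quantum Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The spectral gap $\gamma$ of a reversible quantum channel determines how fast its
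iterates approach the fixed state $\sigma$. We ask how many uses of a black-box
channel in dimension $d$ are needed to estimate $\gamma$ when $\sigma$ is known.
Learning the channel takes order $d^4$ uses even at constant accuracy. We show that
$\tilde O\bigl(\frac{d^2}{\gamma\ep^4}\bigr)$ uses give $\gamma$ to relative error
$\ep$, however small the eigenvalues of $\sigma$ are. For unital reversible channels
and for Davies channels, $\tilde O\bigl(\frac{d^2}{\gamma\ep^2}\bigr)$ uses suffice.
We also prove that, for $\ep\le c/\log^4d$, every algorithm needs
$\tilde\Omega\bigl(\frac{d^2}{\gamma\ep^2}\bigr)$ uses, even if it is adaptive and has
unlimited quantum memory. In the same range, estimating the second singular value of a
unital channel to within $\ep$, which is the black-box problem of testing a quantum
expander, has complexity $d^2/\ep^2$ up to logarithmic factors.
\end{abstract}
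\maketitle

\section{Introduction}

Let $\Phi$ be a quantum channel on the $d\times d$ matrices, $d\ge2$, which fixes a
positive definite state $\sigma$, and put
\[
P(X)=\sigma^{-1/4}\,\Phi(\sigma^{1/4}X\sigma^{1/4})\,\sigma^{-1/4}.
\]
We call $\Phi$ \emph{reversible} if $P$ is self-adjoint for the Hilbert--Schmidt inner
product. This is KMS detailed balance, the condition satisfied by quantum Gibbs
samplers such as that of \cite{CKG}. Let $\Pi$ be the orthogonal projection onto
$\sigma^{1/2}$, which $P$ fixes, and let $\lambda=\|P-\Pi\|$, where $\|\cdot\|$ is the
operator norm. For a reversible channel, $\lambda$ is the second largest modulus of an
eigenvalue, and $\gamma=1-\lambda$ is the (absolute) \emph{spectral gap}. We assume
that $\gamma>0$. We call $\Phi$ \emph{covariant} if it commutes with the maps
$X\mapsto\sigma^{it}X\sigma^{-it}$. Davies channels are covariant, and so is every
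unital channel, for which we take $\sigma=I/d$. In the unital case $P=\Phi$, and $\Pi$
is the depolarizing channel $\cD(X)=\tr(X)I/d$.

Suppose that $\sigma$ is known, as it is for a Gibbs sampler, but that $\Phi$ is a
black box which can be applied to any $d$-dimensional subsystem. How many uses of the
box are needed to estimate $\gamma$? For a classical chain observed along a path,
Hsu, Kontorovich, and Szepesv\'ari \cite{HKS} and Levin and Peres \cite{LP} showed that
the answer is $d/\gamma$, up to logarithms, when the chain has $d$ states and uniform
stationary law. Much less is known for channels. Bookatz, Jordan, Liu, and Wocjan
\cite{BJLW} proved that testing whether a unital channel given by circuits is an
expander is co-QMA-complete. In the black-box model one can learn all of $\Phi$, which
takes order $d^4$ uses at constant accuracy \cite{MB}. Niwa, Rossi, Taranto, and Murao
\cite{NRTM} studied access to the spectrum without tomography. They block-encode a
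unital $\Phi$ with $\tilde O(d^3)$ uses per call, and apply this to moments of the
singular values.\footnote{The symbols $\tilde O$ and $\tilde\Omega$ hide powers of the
logarithms of $d$, $1/\gamma$, $1/\ep$ and $1/\delta$. They hide no dependence on
$\sigma$. The letters $C$ and $c$ denote positive absolute constants which may change
from line to line.} We know of no earlier result that determines the cost of estimating
$\gamma$. We show that it is of order $d^2/\gamma$, in the following sense.

\begin{thm}\label{thm:upper}
Fix $\ep,\delta\in(0,1/2]$. There is an algorithm which is given $\sigma$ and
black-box access to a reversible channel $\Phi$, and which with probability at least
$1-\delta$ returns $\tilde\gamma$ with $|\tilde\gamma/\gamma-1|<\ep$ after at most
\[
\frac{Cd^2\log^2d}{\gamma}\Bigl(\frac{\log(1/\delta)}{\ep^{p}}+\log\log\frac4\gamma\Bigr)
\]
uses of $\Phi$. Here $p=4$ in general, and $p=2$ if $\Phi$ is known to be covariant.
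\end{thm}

For unital channels we can drop reversibility and estimate the second singular value,
the parameter that defines a quantum expander.

\begin{thm}\label{thm:expander}
Fix $\ep,\delta\in(0,1/2]$. For any unital channel $\Phi$, the number $\|\Phi-\cD\|$
can be estimated to within $\ep$, with probability at least $1-\delta$, from
$Cd^2\ep^{-2}\log^2d\,\log(1/\delta)$ parallel uses of $\Phi$.
\end{thm}

Our lower bound allows arbitrary quantum operations between the uses of the box.

\begin{thm}\label{thm:lower}
Let $d$ be sufficiently large, $0<\gamma\le1$, and $0<\ep\le c/\log^4d$. Suppose that,
for every unital reversible channel with gap in $[\gamma/2,\gamma]$, an algorithm has
probability at least $2/3$ of stopping within $m$ uses and returning the gap with
relative error less than $\ep$. Then
\[
m\ge\frac{c\,d^2}{\gamma\,\ep^2\log^8(d/\ep)}\,.
\]
\end{thm}

Thus, in this range of $\ep$, the covariant case of Theorem~\ref{thm:upper} is optimal
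up to logarithmic factors. Taking $\gamma=1$ shows the same for
Theorem~\ref{thm:expander}. The closest earlier lower bound is that of Ghosh, Jackson,
and Datta \cite{GJD}, who showed that $\Omega(d^2/\ep^2)$ adaptive uses are needed to
tell $\cD$ from channels at diamond distance $\ep$. Their channels differ from $\cD$ by
only $\ep/\sqrt d$ in the norm $\|\cdot\|$, so they do not yield
Theorem~\ref{thm:lower}.

The upper bounds rest on a measurement which estimates the norm of a matrix of
expectation values without estimating its entries. Applied to Choi states of $\Phi^r$,
it gives $\lambda^r$ with small additive error. The doubling scheme of \cite{LP} then
finds an $r$ for which this is a small relative error in $\gamma$. For the lower bound
we give $\cD$ one random nonzero eigenvalue. Repeated Gaussian integration by parts
expands the acceptance probability of an algorithm as a sum over sequences of queries,
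and a martingale inequality bounds these sums for all adaptive algorithms at once.

An estimate of $\gamma$ also bounds the mixing time, since
$\|\Phi^r(\rho)-\sigma\|_1\le\lambda^r\|\sigma^{-1}\|^{1/2}$ for every state $\rho$
\cite{TKRWV}. We refer to \cite{W} for the standard facts about channels and entropy
used below.

\section{Proof of Theorems \ref{thm:upper} and \ref{thm:expander}}

Work in an eigenbasis of $\sigma$, with eigenvalues $\sigma_1,\dots,\sigma_d$. One use
of $\Phi$ prepares the \emph{Choi state}
\[
\omega=\frac1d\sum_{i,j}\Phi(|i\rangle\langle j|)\otimes|i\rangle\langle j| \,.
\]

\begin{prop}\label{prop:additive}
Let $\Phi$ be reversible, $\ep,\delta\in(0,1/2]$, and $p$ as in
Theorem~\ref{thm:upper}. There is a measurement on
$Cd^2\ep^{-p}\log^2d\,\log(1/\delta)$ copies of $\omega$ whose outcome is within $\ep$
of $\lambda$ with probability at least $1-\delta$.
\end{prop}

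In the first lemma, $\omega$ may be any state on a finite-dimensional space
$\mathcal H$. For an operator $W$ on $\mathbb C^N\otimes\mathcal H$, let $\EE W$ be the
$N\times N$ matrix $\tr_{\mathcal H}[W(I\otimes\omega)]$. The map $\EE$ preserves
positivity. The proof combines the second moment estimate for matrix products used to
analyze Oja's algorithm \cite{JJKNS} with the thresholding argument behind the quantum
OR bound \cite{A,HLM}.

\begin{lem}\label{lem:norm}
Let $v\ge1$ and $0<\ep\le1$. Suppose that $\EE(W^\dagger W)\le vI$ and
$\EE(WW^\dagger)\le vI$. If $n\ge400v\ep^{-2}\log^2(100N)$, then there is a measurement
on $\omega^{\otimes n}$, depending only on $W$, $v$ and $n$, whose outcome is within
$\ep$ of $\|\EE W\|$ with probability at least $0.9$.
\end{lem}

\begin{proof}
Let $s=\|\EE W\|$, so $s\le\sqrt v$. Replace $W$ by
$\bigl(\begin{smallmatrix}0&W\\W^\dagger&0\end{smallmatrix}\bigr)$, which acts on
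$\mathbb C^{2N}\otimes\mathcal H$. Now $W$ is self-adjoint, $\EE W^2\le vI$, and $s$ is
the largest eigenvalue of $\EE W$. Let $x$ be a corresponding unit eigenvector. Write
$W_t$ for $W$ acting on $\mathbb C^{2N}$ and the $t$-th copy of $\mathcal H$, and put
\[
b=\frac1{10\sqrt{nv}},\qquad B=(I+bW_n)\cdots(I+bW_1),\qquad
T=\tr_{\mathbb C^{2N}}(B^\dagger B).
\]
We measure the observable $T$ on $\omega^{\otimes n}$.

Let $\mu=(1+bs)^n$, and extend $\EE$ to $n$ copies. We have
\[
\EE(I+bW)^2\le(1+2bs+b^2v)I\le(1+bs)^2(1+b^2v)I .
\]
Averaging over one copy at a time, starting with the innermost factor, gives
\begin{equation}\label{eq:moments}
\EE B=(I+b\,\EE W)^n,\qquad \EE(B^\dagger B)\le e^{0.01}\mu^2I,\qquad
\EE(BB^\dagger)\le e^{0.01}\mu^2I .
\end{equation}
By Markov's inequality, the outcome exceeds $100N\mu^2$ with probability at most $0.03$.

For the lower tail, let $G=\langle x|B|x\rangle$, an operator on
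$\mathcal H^{\otimes n}$. Then $G^\dagger G\le T$ and
$GG^\dagger\le\langle x|BB^\dagger|x\rangle$. Let $\psi$ purify $\omega^{\otimes n}$.
By \eqref{eq:moments}, $\langle\psi|G|\psi\rangle=\mu$ and
$\|G^\dagger\psi-\mu\psi\|^2\le(e^{0.01}-1)\mu^2$. If $Q$ is the spectral projection of
$T$ for $[0,\mu^2/100]$, then $\|QG^\dagger\|=\|GQ\|\le\mu/10$. Hence
\[
\mu\|Q\psi\|\le\|QG^\dagger\psi\|+\|G^\dagger\psi-\mu\psi\|\le0.21\mu ,
\]
and the outcome is at most $\mu^2/100$ with probability at most $0.05$.

With probability at least $0.9$, therefore, the outcome $y$ satisfies
$|\log(y/\mu^2)|\le\log(100N)$. In that case $\hat s=(y^{1/2n}-1)/b$ satisfies
\[
|\hat s-s|=\frac{1+bs}{b}\,\bigl|(y/\mu^2)^{1/2n}-1\bigr|
\le\frac{2\log(100N)}{nb}\le\ep . \qedhere
\]
\end{proof}

We return to the Choi state, and regard a map on matrices as a $d^2\times d^2$ matrix
with entries $\Phi_{kl,ij}=\langle k|\Phi(|i\rangle\langle j|)|l\rangle$. To the
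position $(kl,ij)$ we attach the numbers
\[
u=\log(\sigma_i/\sigma_k),\qquad w=\log(\sigma_j/\sigma_l).
\]
Write $f\circ M$ for the entrywise product of $M$ with $f(u,w)$. For example,
$P=e^{(u+w)/4}\circ\Phi$. For real $f$ define
\[
W_f=d\sum_{i,j,k,l}f(u,w)\,|kl\rangle\langle ij|\otimes|lj\rangle\langle ki| .
\]
Since $d\,\langle ki|\omega|lj\rangle=\Phi_{kl,ij}$, we have $\EE W_f=f\circ\Phi$.

If $h(s)=\int e^{its}\,d\nu(t)$ for a finite complex measure $\nu$ on $\mathbb R$, let
$[h]$ be the total variation of $\nu$. By Cauchy--Schwarz and Plancherel,
\begin{equation}\label{eq:sobolev}
[h]\le\|h\|_{L^2}+\|h'\|_{L^2}\qquad\text{for } h\in H^1(\mathbb R).
\end{equation}

\begin{lem}\label{lem:variance}
If $\Phi(\sigma)=\sigma$, then
\[
\|\EE(W_f^\dagger W_f)\|\le d^2\sup_w\,[\,u\mapsto f(u,w)\,]^2,\qquad
\|\EE(W_fW_f^\dagger)\|\le d^2\sup_u\,[\,w\mapsto e^{-w/2}f(u,w)\,]^2 .
\]
\end{lem}

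\begin{proof}
Let $x\in\mathbb C^{d^2}$. Expanding the product gives
\[
\langle x|\EE(W_f^\dagger W_f)|x\rangle
=d\sum_{j,l}\sum_k\langle k|\Phi(yy^\dagger)|k\rangle,
\qquad y=\sum_if(u,w)\,x_{ij}|i\rangle .
\]
Fix $j$ and $l$, which fixes $w$. Let $\nu$ represent $f(\cdot,w)$, and let
$\xi=\sum_ix_{ij}|i\rangle$. Then $y=\int\sigma_k^{-it}\sigma^{it}\xi\,d\nu(t)$. The
map $y\mapsto\langle k|\Phi(yy^\dagger)|k\rangle^{1/2}$ is a seminorm. By Minkowski's
inequality, the square root of the sum over $k$ is at most
\[
\int\bigl(\tr\Phi(\sigma^{it}\xi\xi^\dagger\sigma^{-it})\bigr)^{1/2}\,d|\nu|(t)
=[f(\cdot,w)]\,\|\xi\| .
\]
Squaring and summing over $j,l$ proves the first bound. Similarly,
\[
\langle x|\EE(W_fW_f^\dagger)|x\rangle
=d\sum_{i,k}\sum_j\langle z|\Phi(|j\rangle\langle j|)|z\rangle,
\qquad z=\sum_lf(u,w)\,\overline{x_{kl}}\,|l\rangle .
\]
Fix $i$ and $k$, let $\nu$ represent $w\mapsto e^{-w/2}f(u,w)$, and let
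$\xi=\sum_l\overline{x_{kl}}|l\rangle$. Then
$z=\int\sigma_j^{1/2+it}\sigma^{-1/2-it}\xi\,d\nu(t)$. Because
$\sum_j\sigma_j\Phi(|j\rangle\langle j|)=\sigma$, Minkowski's inequality bounds the
square root of the sum over $j$ by $|\nu|(\mathbb R)\|\xi\|$. Now square and sum over
$i,k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:additive}]
Let $L\ge0$ and $\chi(s)=\min\{1,(L+1-|s|)_+\}$. Take
\[
f(u,w)=\frac{\chi(u-w)}{2\cosh((u+w)/4)},\qquad W=W_f+W_f^\dagger-\Pi\otimes I .
\]
This operator depends only on $\sigma$ and $L$. Transposing a position changes $(u,w)$
to $(-u,-w)$, and $P$ is self-adjoint. Therefore
\[
\EE W=f\,\bigl(e^{-(u+w)/4}+e^{(u+w)/4}\bigr)\circ P-\Pi=\chi(u-w)\circ P-\Pi .
\]

We next bound the second moment. Both $f$ and $\partial_uf$ are at most
$Ce^{-|u+w|/4}$ in absolute value. The function
\[
e^{-w/2}f(u,w)=\frac{\chi(u-w)\,e^{(u-w)/4}}{1+e^{(u+w)/2}}
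\]
and its $w$-derivative are at most $Ce^{(u-w)/4}\mathbf 1\{u-w\le L+1\}$ in absolute
value. By \eqref{eq:sobolev} and Lemma~\ref{lem:variance},
\begin{equation}\label{eq:v}
\EE W^2\le3\bigl(\EE(W_f^\dagger W_f)+\EE(W_fW_f^\dagger)+I\bigr)\le Cd^2e^{L/2}I .
\end{equation}

It remains to control the effect of $\chi$. The matrix $e^{(u-w)/4}\circ P$ is the map
$X\mapsto\sigma^{-1/2}\Phi(\sigma^{1/2}X)$. Its adjoint sends $\sigma^{1/2}Y$ to
$\sigma^{1/2}\Phi^*(Y)$, and the Kadison--Schwarz inequality gives
\[
\tr\bigl(\sigma\,\Phi^*(Y)\Phi^*(Y)^\dagger\bigr)
\le\tr\bigl(\sigma\,\Phi^*(YY^\dagger)\bigr)=\tr(\sigma YY^\dagger).
\]
So this matrix is a contraction, as is its adjoint $e^{(w-u)/4}\circ P$. Thus
$M=\cosh((u-w)/4)\circ P$ has $\|M\|\le1$. We have
\[
P-\chi(u-w)\circ P=h(u-w)\circ M,\qquad h(s)=\frac{1-\chi(s)}{\cosh(s/4)} .
\]
Since $u-w=\log(\sigma_i/\sigma_j)-\log(\sigma_k/\sigma_l)$, entrywise multiplication by
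$e^{it(u-w)}$ is conjugation by a diagonal unitary. Using \eqref{eq:sobolev} again,
\begin{equation}\label{eq:bias}
\bigl|\,\|\EE W\|-\lambda\,\bigr|\le[h]\le Ce^{-L/4}.
\end{equation}

Choose $L$ so that the right side of \eqref{eq:bias} equals $\ep/2$. Then \eqref{eq:v}
allows $v=Cd^2/\ep^2$. If $\Phi$ is covariant, then $P$ vanishes at positions with
$u\ne w$. In that case $L=0$ already gives $\EE W=P-\Pi$, with $v=Cd^2$. In both cases
apply Lemma~\ref{lem:norm} with $N=d^2$ and accuracy $\ep/2$, and take the median of
$C\log(1/\delta)$ repetitions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
We use the doubling scheme of \cite{LP}. The channel $\Phi^r$ is reversible, it is
covariant if $\Phi$ is, and $\|P^r-\Pi\|=\lambda^r$. Its Choi state costs $r$ uses of
$\Phi$.

For $j=0,1,2,\dots$, apply Proposition~\ref{prop:additive} to $\Phi^{2^j}$, with
accuracy $1/20$ and failure probability $\delta/(4(j+1)^2)$. Stop at the first $j$ for
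which the estimate is at most $1/2$, and set $r=2^j$. Apply the proposition to $\Phi^r$
once more, with accuracy $\ep/20$ and failure probability $\delta/2$. Let $x$ be the
outcome, moved to the nearest point of $[0,1]$, and return $\tilde\gamma=1-x^{1/r}$.

With probability at least $1-\delta$ all the estimates are accurate, and we assume
this. Then the search stops, and $\lambda^r\le0.55$. If $r=1$, then $\gamma\ge0.45$ and
$|\tilde\gamma-\gamma|\le\ep/20<\ep\gamma$. If $r>1$, then $\lambda^{r/2}>0.45$, so
$e^{-\gamma r}\ge\lambda^r>0.2$. Both $x$ and $\lambda^r$ then lie in $[0.15,0.6]$,
where
\[
\Bigl|\frac{d}{dy}\log(1-y^{1/r})\Bigr|=\frac1{ry\,(y^{-1/r}-1)}
\le\frac1{y\log(1/y)}\le4 .
\]
Hence $|\log(\tilde\gamma/\gamma)|\le\ep/5$, which gives the required accuracy.

In both cases $r\le2/\gamma$. The search therefore makes at most
\[
Cd^2\log^2d\sum_{2^j\le2/\gamma}2^j\log\frac{4(j+1)^2}{\delta}
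\le\frac{Cd^2\log^2d}{\gamma}\Bigl(\log\frac1\delta+\log\log\frac4\gamma\Bigr)
\]
uses of $\Phi$, and the last step makes at most
$C\gamma^{-1}d^2\ep^{-p}\log^2d\,\log(1/\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:expander}]
Here $u=w=0$ at every position. Take $f=e^{-u^2-w^2}$ and $W=W_f-\Pi\otimes I$. Then
$\EE W=\Phi-\cD$, and by Lemma~\ref{lem:variance} we may take $v=Cd^2$. Apply
Lemma~\ref{lem:norm} and take a median as before.
\end{proof}

\section{Proof of Theorem \ref{thm:lower}}

Let $N=d^2-1$, and let $F_1,\dots,F_N$ be an orthonormal basis of the traceless
Hermitian matrices. Let $a\in\mathbb R^N$ have independent $N(0,1/d)$ coordinates, and
put $A=\sum_\alpha a_\alpha F_\alpha$. This is the traceless part of a GUE matrix, so
$\P(\|A\|\ge3)\le Ce^{-cd}$, and $\tr(A^2)/d\to1$ in probability; see \cite{AGZ}. Define
\[
\Psi_{\theta,A}(X)=\frac{\tr(X)\,I+\theta\tr(AX)\,A}{d}\,,\qquad
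\zeta(a)=\min\{1,(4-\|A\|)_+\}.
\]
If $0\le\theta\le1/16$ and $\|A\|\le4$, then $\Psi_{\theta,A}$ is a unital reversible
channel, since its Choi state is $(I+\theta A\otimes A^T)/d^2$.

\begin{prop}\label{prop:test}
There is an absolute constant $c_0>0$ with the following property. Let $d$ be
sufficiently large, $n\ge1$, and
\begin{equation}\label{eq:small}
\theta_0\Bigl(1+\frac{\sqrt n}{d}\Bigr)\log^3d\,\log(nd)\le c_0 .
\end{equation}
If an algorithm makes $n$ queries and accepts a channel $\Psi$ with probability
$\operatorname{acc}(\Psi)$, then
\[
\bigl|\E\bigl[\zeta(a)\bigl(\operatorname{acc}(\Psi_{\theta_0,A})
-\operatorname{acc}(\cD)\bigr)\bigr]\bigr|\le\frac1{50}\,.
\]
\end{prop}

We first set up the sums that appear in the proof. Consider \emph{pairs}
$\sI_t\sO_t$ of $d$-dimensional registers, ordered by $t$. A state on these pairs is
\emph{causal} if, for each $t$, its marginal on the first $t$ pairs is the tensor
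product of $I/d$ on $\sO_t$ with a state on the other registers. Such states arise from
quantum combs \cite{CDP}. The marginal of a causal state on a subset of the pairs is
causal. A vector $\varphi$, which may involve further registers, is
\emph{$h$-admissible} for a set of pairs if $\|\varphi\|\le1$ and the marginal of
$|\varphi\rangle\langle\varphi|$ on these pairs is at most $e^h$ times a causal state.

Let $T_t$ be the $N\times N$ matrix whose entries are the operators
\[
T_t(\alpha,\beta)=\frac1d\bigl(F_\alpha\otimes F_\beta^T+F_\beta\otimes F_\alpha^T\bigr)
\quad\text{on }\sI_t\sO_t .
\]
Give each pair a color. For a list of distinct colors $c_1,\dots,c_\ell$, the
\emph{string} of length $\ell$ with these colors is the matrix
\[
S=\sum T_{t_1}T_{t_2}\cdots T_{t_\ell},
\]
where $t_r$ ranges over the pairs of color $c_r$. No order is imposed on the times
$t_r$. The string of length $0$ is the identity matrix. The entries of $S$ are
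self-adjoint operators. For two $d$-dimensional registers $\sX,\sY$ outside the pairs,
put
\[
S^{\sX\sY}=\sum_{\alpha,\beta}(F_\alpha)_\sX\otimes(F_\beta)_\sY\otimes S(\alpha,\beta).
\]
Finally, fix $n$ and an integer $K\ge1$, and let
\[
\kappa=1+\frac{\sqrt n}d,\qquad H=8K\log(nd),\qquad b_\ell(h)=2(600\,\kappa h)^\ell .
\]

\begin{lem}\label{lem:string}
Let $S$ be a string of length $\ell\le K$ on a set of at most $n$ pairs. If $h\ge KH$
and $\varphi$ is $h$-admissible for this set, then
$\|S^{\sX\sY}\varphi\|\le b_\ell(h)$.
\end{lem}

\begin{proof}
We use two standard facts. First, a positive operator $\tau$ on two registers satisfies
\begin{equation}\label{eq:dim}
\tau\le m\,I\otimes\tr_1\tau ,
\end{equation}
where $m$ is the dimension of the first register. Second, let $D(\tau\|\tau')$ be the
relative entropy of two states. Any purification of $\tau'$ with a large enough
purifying space is within distance $D(\tau\|\tau')^{1/2}$ of a purification of $\tau$.
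This follows from Uhlmann's theorem and the inequality
$D(\tau\|\tau')\ge-2\log\|\sqrt\tau\sqrt{\tau'}\|_1$.

Counting terms gives $\|S^{\sX\sY}\|\le n^\ell N^{\ell+1}\le e^{H/2}$. Also, for
$h\ge KH$ and $\ell\le K$,
\begin{equation}\label{eq:shift}
(h+H)^\ell\le e\,h^\ell .
\end{equation}
We argue by induction on $\ell$. If $\ell=0$, then $S^{\sX\sY}$ is the swap minus
$I/d$, which has norm at most $2$. Let $\ell\ge1$, and let $M(h)$ be the supremum of
$\|S^{\sX\sY}\varphi\|$ over all strings of length $\ell$ on at most $n$ pairs and all
$h$-admissible $\varphi$.

\smallskip\noindent\emph{Step 1: Products.}
Let $S',S''$ be strings with no color in common, of lengths $\ell'+\ell''=\ell-1$.
Attach them to four distinct outside registers, which we omit from the notation. Let
$\varphi$ be $h$-admissible, with $h\ge KH$. By induction
$\|S''\varphi\|\le b_{\ell''}(h)$. The operator $S''$ does not act on the pairs used by
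$S'$, so applying it increases the marginal on those pairs by a factor of at most
$\|S''\|^2\le e^H$. Thus $S''\varphi/b_{\ell''}(h)$ is $(h+H)$-admissible for them, and
\begin{equation}\label{eq:product}
\|S'S''\varphi\|\le b_{\ell'}(h+H)\,b_{\ell''}(h)\le2e\,b_{\ell-1}(h).
\end{equation}

\smallskip\noindent\emph{Step 2: Increments.}
Fix $S$ of length $\ell$ and $h\ge KH$. Let $S_t$ be $S^{\sX\sY}$ with the sum
restricted to the first $t$ pairs. Then $S_0=0$. Put $\Delta_t=S_t-S_{t-1}$. This is
zero unless pair $t$ has some color $c_r$. In that case
$\Delta_t=(S'T_tS'')^{\sX\sY}$, where $S'$ and $S''$ are the strings on the first $t-1$
pairs with colors $c_1,\dots,c_{r-1}$ and $c_{r+1},\dots,c_\ell$. For a register $\sZ$,
define the self-adjoint operator
\[
V^\sZ=(S')^{\sX\sI_t}(S'')^{\sZ\sY}+(S')^{\sX\sZ}(S'')^{\sI_t\sY}.
\]
Then $d\Delta_t$ is the partial transpose of $V^{\sO_t}$ on $\sO_t$. Let $\Omega$ be
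the vector $d^{-1/2}\sum_i|ii\rangle$ on $\sO_t\sZ$. For every vector $\xi$ on the
other registers,
\begin{equation}\label{eq:transpose}
\Delta_t(\xi\otimes\Omega)=d^{-1}V^\sZ(\xi\otimes\Omega).
\end{equation}
Put $g=4e^2b_{\ell-1}(h)$. If $\eta$ is $(h+H)$-admissible for the first $t-1$ pairs,
then
\begin{equation}\label{eq:increment}
\|V^\sZ\eta\|\le g,\qquad\|\Delta_t\eta\|\le g .
\end{equation}
The first bound follows from \eqref{eq:product} and \eqref{eq:shift}. For the second,
let $\tilde\eta$ be $\eta$ with $\sO_t$ and $\sZ$ renamed as spare registers. Applying
\eqref{eq:dim} to $\sO_t$ gives
$\|\Delta_t\eta\|\le d\,\|\Delta_t(\tilde\eta\otimes\Omega)\|$. Now use
\eqref{eq:transpose} and the first bound.

\smallskip\noindent\emph{Step 3: Admissible states are nearly causal.}
Let $\varphi$ be $h$-admissible, with causal state $\rho$, and let $\tau$ be its
marginal on $\sX$, $\sY$ and the pairs. We may assume that $\tr\tau=1$. Otherwise add
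to $\tau$ a suitable multiple of $I\otimes(e^h\rho-\tr_{\sX\sY}\tau)$, which preserves
admissibility and does not decrease $\tr(\tau(S^{\sX\sY})^2)$.

Let $\tau_t$ and $\tilde\rho_t$ be the marginals of $\tau$ and of
$\tilde\rho=(I/d^2)\otimes\rho$ on $\sX$, $\sY$ and the first $t$ pairs. Let
$\tau_t'=\tr_{\sO_t}\tau_t\otimes I/d$. Causality of $\rho$ and monotonicity of relative
entropy give
\[
D(\tau_t\|\tilde\rho_t)
=D(\tau_t\|\tau_t')+D(\tr_{\sO_t}\tau_t\|\tr_{\sO_t}\tilde\rho_t)
\ge D(\tau_t\|\tau_t')+D(\tau_{t-1}\|\tilde\rho_{t-1}).
\]
By \eqref{eq:dim}, $\tau\le d^4e^h\tilde\rho$, so $D(\tau\|\tilde\rho)\le h+4\log d$.
Therefore the numbers $\delta_t=(D(\tau_t\|\tau_t')+1/n)^{1/2}$ satisfy
\begin{equation}\label{eq:deficit}
\sum_t\delta_t^2\le h+4\log d+1\le2h .
\end{equation}

\smallskip\noindent\emph{Step 4: Summing the increments.}
Fix $t$ with $\Delta_t\ne0$. Choose a purification $\psi=\xi\otimes\Omega$ of $\tau_t'$
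and a purification $\psi+\eta$ of $\tau_t$ with $\|\eta\|\le\delta_t$. These two vectors
have the same marginal on the first $t-1$ pairs, and the marginal of $\eta$ is at most
four times that one. Since $4/\delta_t^2\le4n\le e^H$, both $\psi$ and $\eta/\delta_t$
are $(h+H)$-admissible for the first $t-1$ pairs. Write $M'=M(h+H)$. By
\eqref{eq:transpose} and \eqref{eq:increment},
\[
\|S_{t-1}\psi\|\le M',\quad\|S_{t-1}\eta\|\le\delta_tM',\quad
\|\Delta_t\psi\|\le g/d,\quad\|\Delta_t\eta\|\le\delta_tg .
\]
The vector $S_{t-1}\psi$ also has the form $\xi'\otimes\Omega$. Since each $F_\beta$ is
traceless, $\langle S_{t-1}\psi,\Delta_t\psi\rangle=0$. Since $\Delta_t$ and $V^\sZ$ are
self-adjoint, \eqref{eq:transpose} gives
\[
|\langle S_{t-1}\psi,\Delta_t\eta\rangle|
=d^{-1}|\langle S_{t-1}\psi,V^\sZ\eta\rangle|\le M'g\,\delta_t/d .
\]
Bounding the other two cross terms by Cauchy--Schwarz, we obtain
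\[
\tr(\tau S_t^2)-\tr(\tau S_{t-1}^2)
\le g^2\Bigl(\frac1d+\delta_t\Bigr)^2+2gM'\Bigl(\frac{2\delta_t}d+\delta_t^2\Bigr).
\]
By \eqref{eq:deficit},
\[
\sum_t\Bigl(\frac1d+\delta_t\Bigr)^2\le4\kappa^2h^2,\qquad
\sum_t\Bigl(\frac{2\delta_t}d+\delta_t^2\Bigr)\le3\kappa h .
\]
Setting $G(h)=4e^2\kappa h\,b_{\ell-1}(h)$, we conclude that
\[
M(h)^2\le4G(h)^2+6G(h)M(h+H)\qquad\text{for all }h\ge KH .
\]
The number $s=\sup_{h\ge KH}M(h)/G(h)$ is finite, because $M\le e^{H/2}$. By
\eqref{eq:shift}, $G(h+H)\le eG(h)$, so $s^2\le4+6es$ and $s\le17$. As $68e^2<600$, this
gives $M(h)\le b_\ell(h)$.
\end{proof}

Write $\Tr S=\sum_\alpha S(\alpha,\alpha)$, which is an operator on the pairs.

\begin{lem}\label{lem:cycle}
Let $S$ be a string of length $1\le\ell\le K$ on at most $n$ pairs. If $\varphi$ is a
unit vector whose marginal on the pairs is causal, then
$\|(\Tr S)\varphi\|\le2\kappa\,b_{\ell-1}(KH)$.
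\end{lem}

\begin{proof}
Split the sum according to the latest pair $t$, as in Step 2. The term for $t$ is zero
or equals $\Tr(S'T_tS'')=\Tr(T_tU)$, where $U=S''S'$ is a string of length $\ell-1$ on
the first $t-1$ pairs. This term is $d^{-1}$ times the partial transpose on $\sO_t$ of
$U^{\sO_t\sI_t}+U^{\sI_t\sO_t}$. By causality, the marginal on the first $t$ pairs has a
purification $\xi\otimes\Omega$. As in Step 4, the term for $t$, applied to this vector,
is orthogonal to the sum of the earlier terms. As in \eqref{eq:transpose},
Lemma~\ref{lem:string} bounds its norm by $2b_{\ell-1}(KH)/d$. There are at most $n$
terms, and $\sqrt n/d\le\kappa$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:test}]
Let $K=\lceil\log d\rceil$, $h=KH$ and $\Lambda=1200K\kappa h$. If $c_0$ is small
enough, then \eqref{eq:small} implies $\theta_0\Lambda\le1/100$. In particular
$\theta_0\le1/32$. Let $0\le\theta\le\theta_0$.

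We may assume that the algorithm applies isometries between queries and accepts
according to a final projection $Q$. Implement the $t$-th use of $\cD$ by moving the
input into $\sI_t$ and returning one half of a fresh copy of $\Omega$, whose other half
is $\sO_t$. The algorithm never acts on $\sI_t\sO_t$ again. Let $\varphi_0$ be the final
vector. Define
\[
L_t=I+\theta A\otimes A^T=I+\frac{\theta d}2\,a^TT_ta\quad\text{on }\sI_t\sO_t .
\]
Applying $L_t^{1/2}$ turns the $t$-th use of $\cD$ into a use of $\Psi_{\theta,A}$.
Hence
\[
q(\theta):=\E\bigl[\zeta\operatorname{acc}(\Psi_{\theta,A})\bigr]
=\E\Bigl[\zeta\,\langle\varphi_0|\,Q\prod_tL_t\,|\varphi_0\rangle\Bigr].
\]

We expand $q'$ by Gaussian integration by parts, leaving out one factor at a time. A
recursion of this kind was used for state certification in \cite{CHLL}. For a sequence
$J=(t_1,\dots,t_\ell)$ of distinct times, let $T_J=T_{t_1}\cdots T_{t_\ell}$. For
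operators $Y_J=Y_J(a)$ on the pairs in $J$, write
\[
\{Y_J\}_\ell=\sum_{|J|=\ell}\E\,\langle\varphi_0|\,Q\,Y_J\prod_{t\notin J}L_t\,|\varphi_0\rangle ,
\]
and put
\[
R_\ell=\{d\zeta\,a^TT_Ja\}_\ell,\qquad B_\ell=\{a^TT_J\nabla\zeta\}_\ell,\qquad
C_\ell=\{\zeta\Tr T_J\}_\ell .
\]
Then $2q'(\theta)=R_1$. The function $\zeta$ is $1$-Lipschitz with compact support. We
may therefore apply the identity $d\,\E[a_\beta f(a)]=\E[\partial_\beta f(a)]$ to the
right-hand factor $a$ in $R_\ell$. Since $\partial_\beta L_t=\theta d\,(T_ta)_\beta$,
this gives $R_\ell=B_\ell+C_\ell+\theta R_{\ell+1}$. Consequently
\begin{equation}\label{eq:expansion}
2q'(\theta)=\sum_{\ell=1}^{K-1}\theta^{\ell-1}(B_\ell+C_\ell)+\theta^{K-1}R_K .
\end{equation}

To bound these terms we color the queries at random, as in color-coding \cite{AYZ}.
Independently, give each $t$ the color $0$ with probability $1/2$, and each of the
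colors $1,\dots,K$ with probability $1/(2K)$. Let
$\tilde L_t=I+2\theta A\otimes A^T$ if $t$ has color $0$, and $\tilde L_t=I$ otherwise.
The average of $\tilde L_t$ is $L_t$. A given $J$ receives the colors $1,\dots,\ell$, in
that order, with probability $(2K)^{-\ell}$. So, for each of the three choices of $Y_J$
and each $\ell\le K$,
\[
\{Y_J\}_\ell=(2K)^\ell\,\E\,\langle\varphi|\,Q\,Y\,|\varphi\rangle,\qquad
\varphi=\prod_t\tilde L_t^{1/2}\varphi_0 .
\]
Here $Y$ is obtained from $Y_J$ by replacing $T_J$ with the string $S$ of colors
$1,\dots,\ell$, and $\E$ now includes the coloring. Only those $a$ with $\|A\|\le4$
contribute. For such $a$, the vector $\varphi$ is the final state of the algorithm when
queries of color $0$ are answered by $\Psi_{2\theta,A}$ and the others by $\cD$. It is
thus a unit vector, and its marginal on the pairs of nonzero color is causal. Also
$|\langle\varphi|QY|\varphi\rangle|\le\|Y\varphi\|$.

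For $x\in\mathbb R^N$ let $A_x=\sum_\alpha x_\alpha F_\alpha$. Then
$x^TSy=\tr_{\sX\sY}[(A_x\otimes A_y)S^{\sX\sY}]$. Diagonalizing $A_x$ and $A_y$ and
applying Lemma~\ref{lem:string}, we get
\[
\|(x^TSy)\varphi\|\le\|A_x\|_1\|A_y\|_1\,b_\ell(h).
\]
We have $\|A\|_1\le4d$ and $\|A_{\nabla\zeta}\|_1\le\sqrt d$, and $\nabla\zeta=0$ when
$\|A\|<3$. Since $(2K)^\ell b_\ell(h)=2\Lambda^\ell$, it follows that for large $d$
\[
|R_K|\le32d^3\Lambda^K,\qquad
|B_\ell|\le8d^{3/2}\Lambda^\ell\,\P(\|A\|\ge3)\le\Lambda^\ell .
\]
By Lemma~\ref{lem:cycle}, $|C_\ell|\le8K\kappa\Lambda^{\ell-1}\le\Lambda^\ell$.
Substituting in \eqref{eq:expansion},
\[
\theta_0|q'(\theta)|\le\sum_{\ell\ge1}100^{-\ell}+16d^3\,100^{-K}\le\frac1{50}
\]
for large $d$. Hence $|q(\theta_0)-q(0)|\le1/50$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $\theta_0=4\ep$, which is at most $1/32$, and consider the channels
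\[
\Phi_0=(1-\gamma)\operatorname{id}+\gamma\cD,\qquad
\Phi_A=(1-\gamma)\operatorname{id}+\gamma\Psi_{\theta_0,A}\quad(\|A\|\le4).
\]
They are unital and reversible. Their gaps are $\gamma$ and
$\gamma(1-\theta_0\tr(A^2)/d)$, and both lie in $[\gamma/2,\gamma]$. Run the algorithm
for at most $m$ uses, and accept if it returns a value greater than $(1-\ep)\gamma$.
This test accepts $\Phi_0$ with probability at least $2/3$. If $\tr(A^2)\ge3d/4$, then
the gap of $\Phi_A$ is at most $(1-3\ep)\gamma$, so the test accepts $\Phi_A$ with
probability at most $1/3$.

A use of $\Phi_0$ or $\Phi_A$ can be simulated by tossing a coin, and querying $\cD$ or
$\Psi_{\theta_0,A}$ only with probability $\gamma$. Toss all $m$ coins in advance, and
reject if they call for more than $n=\lceil100\gamma m\rceil$ queries. This has
probability at most $1/100$. With probability tending to one, $\zeta=1$ and
$\tr(A^2)\ge3d/4$. For large $d$, the resulting $n$-query algorithm therefore violates
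the conclusion of Proposition~\ref{prop:test}, and so \eqref{eq:small} fails.

Suppose that $n\le d^2/\ep^2$. Then $\log(nd)\le3\log(d/\ep)$. If the constant $c$ in
the hypothesis on $\ep$ is small enough, then $\theta_0\log^3d\,\log(nd)\le c_0/2$. The
failure of \eqref{eq:small} now gives
\[
n\ge\frac{c\,d^2}{\ep^2\log^8(d/\ep)}\,.
\]
This also holds if $n>d^2/\ep^2$. For large $d$ the right side is at least $2$, so
$100\gamma m\ge n/2$, and the theorem follows.
\end{proof}

\begin{rmk}
Our algorithms need to know $\sigma$. They measure many Choi states jointly, and we make
no claim about their gate complexity. We have not shown that $d^2$ uses are necessary
for constant $\ep$. For channels that are not covariant, our bounds leave the exponent
of $1/\ep$ between $2$ and $4$.
\end{rmk}

\end{document}
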